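\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\wa}{e^{it\sqrt{-\Delta}}}

\title[Circular averages and three parabolas]{Circular averages, fractal measures,\\ and three parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$--$L^q$ estimates of Ham, Ko, and Lee for the circular average relative to fractal measures. An elementary count of tangent parabolas takes the place of the trilinear restriction theorem, and no induction on scales is needed. The proof also enlarges the range of exponents.
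\end{abstract}

\maketitle

\section{Introduction}

Let $I=(1,2)$ and let $\sigma$ be normalized arc length on the unit circle. This paper is about the operator
\[
\mathcal Af(x,t)=\int_{\mathbb S^1}f(x-ty)\,d\sigma(y),\qquad (x,t)\in\R^2\times I.
\]
Two maximal functions are classically attached to it. The supremum in $t$ is bounded on $L^p$ for $p>2$ by Bourgain \cite{B}, and its $L^p$--$L^q$ bounds are due to Schlag \cite{Schlag} (see also \cite{SS, Lee}). The supremum in $x$ is bounded on $L^3$, with an arbitrarily small loss of derivatives, by Wolff \cite{W97}. Ham, Ko, and Lee \cite{HKL} treated both as instances of estimates relative to fractal measures.

\begin{defn}
For a Borel measure $\nu\ge0$ on $\R^n$, put $\langle\nu\rangle_\alpha=\sup_{z,r}r^{-\alpha}\nu(\mathbb B^n(z,r))$, the supremum being over all balls. We write $\nu\in\mathfrak C^n(\alpha)$ if this is finite.
\end{defn}

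The problem is to decide when
\begin{equation}\label{main}
\|\mathcal Af\|_{L^q(\R^2\times I;d\nu)}\le C\langle\nu\rangle_\alpha^{\frac1q}\|f\|_{L^p(\R^2)},\qquad \nu\in\mathfrak C^3(\alpha),
\end{equation}
holds with $C=C(\alpha,p,q)$.

\subsection*{The range of exponents}
Let $\mathcal P_2(\alpha)$ be the set of $(1/p,1/q)\in[0,1]^2$ with $\frac1q\le\frac1p<\frac\alpha q$ and
\[
\begin{cases}
\ \frac3p<1+\frac{\alpha-1}q, & \text{if } 1<\alpha\le2,\\[.8ex]
\ \frac3p<1+\frac{2\alpha-3}q,\quad \frac2p<1+\frac{\alpha-2}q, & \text{if } 2<\alpha\le3.
\end{cases}
\]
These conditions imply $p>4-\alpha$. It is shown in \cite{HKL} that \eqref{main} fails outside the closure of $\mathcal P_2(\alpha)$, and conjectured that it holds on $\mathcal P_2(\alpha)$. The main theorem there, which settles the case $\alpha\ge3-\sqrt3=1.267\ldots$, reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{HKL}}]\label{thm:HKL}
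Let $1<\alpha\le3$. If $(1/p,1/q)\in\mathcal P_2(\alpha)$ and $p>(6-2\alpha)/\alpha$, then \eqref{main} holds.
\end{thm}

Later Chang, Dosidis, and Kim \cite[Theorem 1.13]{CDK} obtained \eqref{main} for $p=q>3$ and all $\alpha>1$ from the theorem of Pramanik, Yang, and Zahl \cite{PYZ}. See Pang and Wang \cite{PW} for a recent account of the problem. We prove Theorem \ref{thm:HKL} in a stronger form.

\begin{thm}\label{thm:main}
Let $1<\alpha\le3$ and $(1/p,1/q)\in\mathcal P_2(\alpha)$. If $\alpha<3/2$, assume also that $p>4\alpha/(4\alpha-3)$. Then \eqref{main} holds.
\end{thm}

This contains Theorem \ref{thm:HKL} because
\[
\frac{6-2\alpha}\alpha-\frac{4\alpha}{4\alpha-3}=\frac{6(\alpha-1)(3-2\alpha)}{\alpha(4\alpha-3)}>0,\qquad 1<\alpha<\frac32 .
\]
The extra condition follows from $p>4-\alpha$ when $\alpha\ge(15-\sqrt{33})/8=1.156\ldots$, so the conjecture holds for those $\alpha$. There is a corresponding maximal estimate.

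\begin{cor}\label{cor:max}
Let $1<\alpha\le2$, $\mu\in\mathfrak C^2(\alpha)$, and let $p,q$ be as in Theorem \ref{thm:main}. Then $\|\sup_{t\in I}|\mathcal Af(\cdot,t)|\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{1/q}\|f\|_p$ for continuous $f$.
\end{cor}

\subsubsection*{The method and earlier work}
The proof in \cite{HKL} uses the sharp local smoothing estimate, the trilinear restriction theorem \cite{BCT}, and an induction on scales over a class of phases and weights, after \cite{BG, LV}. We keep only the first of these. It is the one result we quote that is not textbook material.

\begin{thm}[Guth--Wang--Zhang \cite{GWZ}]\label{thm:GWZ}
For every $\epsilon>0$,
\[
\|\wa f\|_{L^4(\R^2\times I)}\le C_\epsilon\|(1-\Delta)^{\epsilon/2}f\|_{L^4(\R^2)}.
\]
\end{thm}

For $\alpha\ge2$, Theorem \ref{thm:main} follows from this by interpolation, which we carry out as in \cite{HKL}. The difficulty is the case $\alpha<2$. There we write the wave as an average over parabolas and prove an $L^2$ bound by Schur's test. The geometric input is that three separated tangencies nearly determine a parabola. This is a version of Marstrand's three circle lemma \cite{M}. We measure tangency by the minimum of a difference over an interval, and the lemma then reduces to the intermediate value theorem.

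Counting quadruples with the three circle lemma is the method of Marstrand and of Kolasa and Wolff \cite{KW}. It was developed further by Schlag \cite{Schlag} and, for fractal sets of centers, by Mitsis \cite{Mitsis}. Graphs of functions replace circles in \cite{KOV, PYZ}, and tangency bounds are applied to the wave equation in \cite{W00, Ortiz}. Our choice of an angular scale at each point is a form of the Bourgain--Guth decomposition \cite{BG}, with many exceptional sectors allowed as in Guth \cite{Guth}.

\subsubsection*{Organization of the paper}
Section \ref{sec:2} proves a level set estimate for the wave operator. Theorem \ref{thm:main} and Corollary \ref{cor:max} are deduced in Section \ref{sec:3}.

\section{Weighted estimates for the wave operator}\label{sec:2}

Throughout this section $\nu$ is concentrated on $\mathbb B^2(0,1)\times I$ and $\langle\nu\rangle_\alpha\le1$. In particular $\nu(\R^3)\lesssim1$. A box $B$ with sides $r_1\le r_2\le r_3$ is covered by $O(r_3/r_2)$ balls of radius $r_2$, so
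\begin{equation}\label{box}
\nu(B)\lesssim r_3\,r_2^{\alpha-1}.
\end{equation}
Let $\lambda\ge2$, let $f\in L^2\cap L^4$ have Fourier support in $\{\lambda/2\le|\xi|\le2\lambda\}$, and put
\[
Uf(z)=\int e^{i(x\cdot\xi+t|\xi|)}|\xi|^{-\frac12}\widehat f(\xi)\,d\xi,\qquad z=(x,t).
\]
For $1<\alpha<2$ we set
\[
\gamma_0=\max\Big(0,\frac12-\frac\alpha3\Big),\qquad p_0=2+\frac{2\gamma_0}{\gamma_0+\alpha-1}=\max\Big(2,\frac{4\alpha}{4\alpha-3}\Big).
\]
Our goal is the following.

\begin{prop}\label{prop:level}
Let $1<\alpha<2$, $(1/p,1/q)\in\mathcal P_2(\alpha)$, and $p_0<p\le2+2/\alpha$. There is $c=c(\alpha,p,q)>0$ such that, for all $h>0$,
\[
h^p\,\nu(\{|Uf|\ge h\})^{\frac pq}\lesssim\lambda^{-c}\big(\|f\|_2^2+\|f\|_4^4\big).
\]
\end{prop}

It will be a geometric mean of an $L^4$ estimate and an $L^2$ estimate.

\subsection{Local smoothing on a sector}
We parametrize the light cone by
\[
(\xi,|\xi|)=\rho\,\Gamma(s),\qquad \Gamma(s)=(1-s^2,\,2s,\,1+s^2),\quad\rho>0.
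\]
Note that $\det(\Gamma,\Gamma',\Gamma'')=8$. For an interval $\tau\subset[0,1]$, let $\widehat{f_\tau}$ be the restriction of $\widehat f$ to the sector $\{s\in\tau\}$. The interval $[0,1]$ gives the first quadrant, and the other quadrants are reduced to this one by rotation.

If $\tau$ runs over a partition of $[0,1]$ into equal intervals, then
\begin{equation}\label{orth}
\sum_\tau\|f_\tau\|_r^r\lesssim\|f\|_r^r,\qquad r=2,4.
\end{equation}
Indeed, with smooth cutoffs equal to $1$ on the truncated sectors this holds by interpolation between $r=2$ and $r=\infty$. The sharp cutoff to a sector is a product of two half-plane multipliers, which are uniformly bounded on $L^r$.

\begin{lem}\label{lem:L4}
Let $1<\alpha\le3$ and $|\tau|=\theta\gtrsim\lambda^{-1/2}$. For $r=2,4$ and $\epsilon>0$,
\[
\int|Uf_\tau|^r\,d\nu\lesssim_\epsilon\lambda^{3-\alpha-\frac r2+\epsilon}\,\theta^{2-\alpha}\|f_\tau\|_r^r.
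\]
\end{lem}

\begin{proof}
Let $F=\chi(t)Uf_\tau$, where $\chi$ is a Schwartz function with $|\chi|\ge1$ on $I$ and $\widehat\chi$ supported in $[-1,1]$. We have $\|F\|_{L^r(\R^3)}^r\lesssim\lambda^{\epsilon-r/2}\|f_\tau\|_r^r$. For $r=2$ this is Plancherel's theorem. For $r=4$, Theorem \ref{thm:GWZ} and scaling give
\[
\|Uf_\tau\|_{L^4(T\le|t|\le2T)}^4\lesssim \lambda^{-2}\,T(1+\lambda T)^{\epsilon}\|f_\tau\|_4^4,
\]
and we sum over $T\in2^{\mathbb Z}$ using the decay of $\chi$.

Expanding $\Gamma$ at a point of $\tau$ shows that $\widehat F$ is supported in a box with sides comparable to $\lambda$, $\lambda\theta$, $\lambda\theta^2$. Hence $F=F*\varphi$, where $\varphi$ is an $L^1$-normalized Schwartz function adapted to the dual box $B$, and so $|F|^r\lesssim|F|^r*|\varphi|$. By \eqref{box}, every translate of $B$ has $\nu$-measure $O(\lambda(\lambda\theta)^{2-\alpha}|B|)$. Therefore $\int|F|^rd\nu\lesssim\lambda(\lambda\theta)^{2-\alpha}\|F\|_{L^r(\R^3)}^r$.
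\end{proof}

\subsection{$L^2$ estimate for averages over parabolas}
Let $\V$ be the space of real polynomials of degree at most two, with norm $\|P\|=\max_{[0,1]}|P|$ and closed balls $B(P,r)$. Let $K\ge2$ be an integer, and let $\mathfrak J$ consist of the intervals $[\frac{k-1}K,\frac kK]$, $1\le k\le K$. For $0<\delta\le1$, $J\in\mathfrak J$, and $g\in L^2([0,1]\times\R)$, define
\[
T_Jg(P)=\frac1\delta\int_J\int_{|y-P(s)|\le\delta/2}g(s,y)\,dy\,ds,\qquad P\in\V .
\]

\begin{prop}\label{prop:L2}
Let $1<\alpha<2$ and $\gamma_0\le\gamma\le1$. Let $\mu$ be a measure of mass $m\in(0,\infty)$ on $\{P\in\V:|P''|\le6\}$ such that
\begin{equation}\label{mu}
\mu(B(P,r))\lesssim\min(r^\alpha,r^{\alpha-1}),\qquad P\in\V,\ r>0.
\end{equation}
Put $\ell=\min(m,1)^{1/\alpha}$ and $L=5+\log_2(1/\delta)$. Suppose that, for $\mu$-almost every $P$, we have $|T_Jg(P)|\ge H>0$ for more than $8L^2$ intervals $J\in\mathfrak J$. Then
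\[
H^2m\lesssim K^3L^2\,\ell^{\alpha-1}(\delta/\ell)^{-\gamma}\|g\|_2^2 .
\]
If $\delta=1$, one such interval for each $P$ is enough.
\end{prop}

We need two lemmas. The first is the usual bound for the overlap of two thin curves. For $R\in\V$, let
\[
k_J(R)=\delta^{-1}|\{s\in J:|R(s)|\le\delta\}|,\qquad \eta_J(R)=\min_\pm\big|\min_J(\pm R)\big| .
\]

\begin{lem}\label{lem:two}
We have $k_J(R)\lesssim(\delta+\|R\|)^{-1/2}(\delta+\eta_J(R))^{-1/2}$. If $|R''|\le12$ and $\|R\|\ge16$, then also $k_J(R)\lesssim\|R\|^{-1}$.
\end{lem}

\begin{proof}
We may assume $w:=\delta k_J(R)/2>0$. The sublevel set is a union of at most two intervals, so it contains some $[s_0,s_0+w]$. Write $R(s)=a_0+a_1(s-s_0)+a_2(s-s_0)^2$. Since $\|R(s_0+w\,\cdot)\|\le\delta$,
\[
|a_0|\le\delta,\qquad|a_1|\lesssim\delta/w,\qquad|a_2|\lesssim\delta/w^2 .
\]
Changing the sign of $R$, we may take $a_2\ge0$. Then $d=a_0-\min_JR$ satisfies $0\le d\le|a_1|$ and $4a_2d\le a_1^2$. Thus
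\[
(\delta+\|R\|)(\delta+\eta_J(R))\le(2\delta+|a_1|+a_2)(2\delta+d)\lesssim\delta^2+a_1^2+\delta a_2\lesssim(\delta/w)^2 ,
\]
which is the first claim. For the second, $16\le\|R\|\le7+|a_1|$ gives $\|R\|\le2|a_1|\lesssim\delta/w$.
\end{proof}

\begin{lem}[Three parabolas]\label{lem:three}
Let $J_1,J_2,J_3\in\mathfrak J$ be pairwise disjoint, $Q_1,Q_2,Q_3\in\V$, and $\eta>0$. Then the set
\[
\big\{P\in\V:\ \big|\min_{J_i}(P-Q_i)\big|\le\eta,\ i=1,2,3\big\}
\]
has diameter at most $6K^2\eta$.
\end{lem}

\begin{proof}
Let $P,\widetilde P$ belong to the set. At a point where $P-Q_i$ attains its minimum on $J_i$, we have $P-\widetilde P\le2\eta$. By symmetry, $P-\widetilde P\ge-2\eta$ somewhere on $J_i$. Hence $|P-\widetilde P|\le2\eta$ at some $s_i\in J_i$. The points $s_1,s_2,s_3$ are $K^{-1}$-separated, and Lagrange interpolation gives $\|P-\widetilde P\|\le6K^2\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
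Write $\Lambda=\ell^{\alpha-1}(\delta/\ell)^{-\gamma}$, and note that $\Lambda\ge\ell^\alpha$. For a large constant $C$, set
\[
V_J(P)=\int k_J(P-Q)\,d\mu(Q),\qquad Y_J=\{P:V_J(P)\le CK^3L^2\Lambda\}.
\]
The kernel of $T_JT_J^*$ is symmetric, nonnegative, and at most $k_J(P-Q)$. Schur's test on $Y_J\times Y_J$ therefore gives
\[
\sum_J\int_{Y_J}|T_Jg|^2\,d\mu\le CK^3L^2\Lambda\sum_J\|g\|_{L^2(J\times\R)}^2=CK^3L^2\Lambda\|g\|_2^2 .
\]
We claim that each $P$ in a set of $\mu$-measure at least $m/2$ lies in all but at most $8L^2$ of the $Y_J$, and in all of them if $\delta=1$. The left side is then at least $H^2m/2$, which proves the proposition.

To prove the claim, let $\kappa=(r,\eta,\pm)$ range over the triples in which $r,\eta$ are powers of two in $[\delta,16]$. There are at most $2L^2$ of them. Put
\[
v_J^\kappa(P)=\mu\big(\big\{Q\in B(P,r):\ \big|\min_J\big(\pm(P-Q)\big)\big|\le\eta\big\}\big).
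\]
Let $|P''|\le6$. By Lemma \ref{lem:two} and \eqref{mu}, the $Q$ with $\|P-Q\|>16$ contribute to $V_J(P)$ at most a constant times $\sum_{j\ge4}2^{-j}\min(m,2^{j(\alpha-1)})\lesssim\ell^\alpha$. Here we used $\alpha<2$. Applying the first bound of Lemma \ref{lem:two} to the other $Q$, we get
\begin{equation}\label{VJ}
V_J(P)\lesssim\Lambda+\sum_\kappa(r\eta)^{-\frac12}v_J^\kappa(P).
\end{equation}
Moreover, \eqref{mu} and $\mu(\V)=m$ imply
\begin{equation}\label{mu2}
\mu(B(P,Mr))\lesssim M^2\min(\ell,r)^\alpha,\qquad r\le16,\ M\ge1 .
\end{equation}
If $\delta=1$, these two bounds give $V_J\lesssim\Lambda$ for every $J$, as claimed.

Let $\delta<1$. The hypothesis forces $K\ge5$. Let $v^\kappa(P)$ be the fifth largest of the numbers $v_J^\kappa(P)$, $J\in\mathfrak J$. Any five intervals in $\mathfrak J$ include three that are pairwise disjoint, so
\[
\int(v^\kappa)^3\,d\mu\le\sum_{J_1,J_2,J_3\text{ disjoint}}\int v_{J_1}^\kappa v_{J_2}^\kappa v_{J_3}^\kappa\,d\mu .
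\]
Each integral on the right is the $\mu^4$-measure of a set of quadruples $(P,Q_1,Q_2,Q_3)$. In this set $Q_2,Q_3\in B(Q_1,2r)$. Once the $Q_i$ are fixed, Lemma \ref{lem:three}, applied to $\pm P$ and $\pm Q_i$, confines $P$ to a ball of radius $6K^2\eta$. By \eqref{mu2},
\[
\int(v^\kappa)^3\,d\mu\lesssim K^7m\,\min(\ell,r)^{2\alpha}\min(\ell,\eta)^\alpha .
\]
Since $\gamma_0\le\gamma\le1$, we can write $1-\gamma=a+b$ with $0\le a\le\frac12$ and $0\le b\le\min(\frac12,\frac\alpha3)$. As $r,\eta\ge\delta$,
\[
(r\eta)^{-\frac12}\min(\ell,r)^{\frac{2\alpha}3}\min(\ell,\eta)^{\frac\alpha3}\le\ell^{\alpha-a-b}\,r^{a-\frac12}\,\eta^{b-\frac12}\le\Lambda .
\]
By H\"older's inequality, $V=\sum_\kappa(r\eta)^{-1/2}v^\kappa$ thus satisfies $\int V\,d\mu\lesssim K^3L^2\Lambda m$. So $V\lesssim K^3L^2\Lambda$ on a set of measure at least $m/2$. For $P$ in this set, discard for each $\kappa$ the at most four intervals with $v_J^\kappa(P)>v^\kappa(P)$. By \eqref{VJ}, $P\in Y_J$ for every remaining $J$. This proves the claim.
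\end{proof}

\subsection{Proof of Proposition \ref{prop:level}}
It is enough to treat $Uf_{[0,1]}$. Let $N$ be a large integer, to be fixed at the end, and put
\[
K=\lceil\lambda^{\frac1{2N}}\rceil,\qquad A=8(5+2N\log_2K)^2 .
\]
Thus $\lambda\le K^{2N}\le4^N\lambda$. We write $X\lessapprox Y$ if $X\le C_NK^CY$ with $C$ independent of $N$. For instance, $(2A)^N\lessapprox1$ and $\lambda^{1/N}\lessapprox1$.

\subsubsection*{Choice of the angular scale}
Divide $[0,1]$ into intervals of length $K^{-j}$, said to be of generation $j$. Each has $K$ children in the next generation. Let $h_j=(2A)^{-j}h$ and $h_*=h_N/(2K)$, so that $h\lessapprox h_*$. For $\tau$ of generation $j\le N$, let $X_\tau$ be the set where $|Uf_\tau|\ge h_*$ and where $|Uf_{\tau'}|\ge h_*$ for more than $A$ children $\tau'$ of $\tau$. If $j=N$ we ask for only one such child. Then
\begin{equation}\label{cover}
\{|Uf_{[0,1]}|\ge h\}\subset\bigcup_\tau X_\tau .
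\end{equation}
Indeed, given $z$ on the left, take the largest $j\le N$ for which some $\tau$ of generation $j$ has $|Uf_\tau(z)|\ge h_j$. If $j=N$, then $z\in X_\tau$ by the triangle inequality. If $j<N$, all children satisfy $|Uf_{\tau'}(z)|<h_{j+1}$, so $z\notin X_\tau$ would give $|Uf_\tau(z)|<Ah_{j+1}+Kh_*\le h_j$.

\subsubsection*{Passage to parabolas}
Fix $\tau=[s_0,s_0+\theta]$ with $\nu(X_\tau)>0$, and set
\[
\delta=K^{-2N}\theta^{-2},\qquad P_z(s)=\theta^{-2}\,z\cdot\Gamma(s_0+\theta s).
\]
Then $K^{-2N}\le\delta\le1$, with $\delta=1$ in generation $N$, and $\delta\le(\lambda\theta^2)^{-1}\le4^N\delta$. The children of $\tau$ are $\tau'=s_0+\theta J$, $J\in\mathfrak J$. We substitute $(\xi,|\xi|)=\theta^{-2}\rho\,\Gamma(s_0+\theta s)$, for which $d\xi=2\theta^{-1}|\xi|\,d\rho\,ds$, and obtain
\[
Uf_{\tau'}(z)=\theta\int_J\int_0^\infty e^{i\rho P_z(s)}G(s,\rho)\,d\rho\,ds,\qquad G(s,\rho)=2\theta^{-2}|\xi|^{\frac12}\widehat{f_\tau}(\xi).
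\]
Here $\|G\|_2^2=2\theta^{-3}\|\widehat{f_\tau}\|_2^2$, and $\rho\le2\lambda\theta^2\le2/\delta$ on the support of $G$. Define
\[
g(s,y)=\int_0^{2/\delta}e^{i\rho y}\,G(s,\rho)\,\frac{\delta\rho/2}{\sin(\delta\rho/2)}\,d\rho .
\]
The last factor is bounded, and averaging in $y$ over an interval of length $\delta$ cancels it. Hence
\begin{equation}\label{plane}
Uf_{\tau'}(z)=\theta\,T_Jg(P_z),\qquad\|g\|_2^2\lesssim\theta^{-3}\|f_\tau\|_2^2 .
\end{equation}

Let $\mu$ be the image of $\theta^{1-\alpha}\nu|_{X_\tau}$ under the linear bijection $z\mapsto P_z$. On the support of $\nu$ we have $|P_z''|=2|t-x_1|\le6$. If $\|P_z\|\le r$, then $|z\cdot\Gamma^{(k)}(s_0)|\lesssim\theta^{2-k}r$ for $k=0,1,2$. So the preimage of a ball of radius $r$ lies in a box with sides comparable to $\theta^2r$, $\theta r$, $r$, and has $\nu$-measure $O(\theta^{\alpha-1}r^\alpha)$ by \eqref{box}. If $1\le r\le\theta^{-1}$, we may cut the longest side to $O(1)$ because $\nu$ has bounded support, and we get $O((\theta r)^{\alpha-1})$. This last bound is trivial for $r\ge\theta^{-1}$. Thus $\mu$ satisfies \eqref{mu}.

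\subsubsection*{Combining the two estimates}
Let
\[
H=h_*/\theta,\quad m=\theta^{1-\alpha}\nu(X_\tau),\quad\ell=\min(m,1)^{\frac1\alpha},\quad e_\tau=\|f_\tau\|_2^2+\|f_\tau\|_4^4 .
\]
By \eqref{plane} and the definition of $X_\tau$, Proposition \ref{prop:L2} applies. For $\gamma_0\le\gamma\le1$ it gives
\begin{equation}\label{two}
H^2m\lessapprox\ell^{\alpha-1}(\delta/\ell)^{-\gamma}\,\theta^{-3}e_\tau .
\end{equation}
Lemma \ref{lem:L4} with $r=4$ and $\epsilon=1/N$ gives $h_*^4\nu(X_\tau)\lessapprox\lambda^{1-\alpha}\theta^{2-\alpha}e_\tau$, that is,
\begin{equation}\label{four}
H^4m\lessapprox\ell^{\alpha-1}(\delta/\ell)^{\alpha-1}\,\theta^{-3}e_\tau .
\end{equation}
Write $p=2+2w$, so that $0<w\le1/\alpha$. The geometric mean of \eqref{two} and \eqref{four} with weights $1-w$ and $w$ is
\[
H^pm\lessapprox\ell^{\alpha-1-\beta}\,\delta^\beta\,\theta^{-3}e_\tau,\qquad\beta=w(\alpha-1)-(1-w)\gamma .
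\]
At $\gamma=\gamma_0$ we have $\beta>0$ because $p>p_0$, and at $\gamma=1$ we have $\beta=w\alpha-1\le0$. So we can choose $\gamma$ to make $\beta$ positive and as small as we like. By the two strict inequalities defining $\mathcal P_2(\alpha)$, we may arrange that
\[
1+\beta\le\frac{\alpha p}q,\qquad 2\beta\le p-3+\frac{(\alpha-1)p}q .
\]
The first condition gives $\ell^{\alpha-1-\beta}\le\ell^{\alpha(1-p/q)}\le m^{1-p/q}$. Hence $H^pm^{p/q}\lessapprox(\lambda\theta^2)^{-\beta}\theta^{-3}e_\tau$, and by the second condition
\[
h^p\,\nu(X_\tau)^{\frac pq}\lessapprox\lambda^{-\beta}\,\theta^{\,p-3+\frac{(\alpha-1)p}q-2\beta}\,e_\tau\le\lambda^{-\beta}e_\tau .
\]
We sum over $\tau$, using \eqref{cover}, $p/q\le1$, and \eqref{orth} in each of the $N+1$ generations. This yields
\[
h^p\,\nu(\{|Uf_{[0,1]}|\ge h\})^{\frac pq}\le C_NK^C\lambda^{-\beta}\big(\|f\|_2^2+\|f\|_4^4\big).
\]
Taking $N\ge C/\beta$ proves the proposition with $c=\beta/2$. \qed

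\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:max}}\label{sec:3}

\subsection{Reduction to the wave operator}
It suffices to prove \eqref{main} for $f\in C_c^\infty$ and $\langle\nu\rangle_\alpha\le1$. Since $\mathcal A$ is positive, the estimate then passes to nonnegative lower semicontinuous functions by monotone convergence, and to Borel functions by majorization. Tile $\R^2$ by unit squares. For $x$ in one square, $\mathcal Af(x,t)$ depends only on the values of $f$ within distance $2$ of that square. As $p\le q$, we may therefore assume that $\nu$ is as in Section \ref{sec:2} and that $f$ is supported in $\mathbb B^2(0,3)$.

Let $f=\sum_{\lambda=1,2,4,\dots}f_\lambda$ be a Littlewood--Paley decomposition with real radial multipliers, and put $\mathcal A_\lambda f=\mathcal Af_\lambda$. The operator $\mathcal A_1$ maps $L^p$ to $L^\infty$. So we need to show that, for some $c>0$,
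\begin{equation}\label{goal}
\|\mathcal A_\lambda\|_{p\to q}\lesssim\lambda^{-c},\qquad\lambda\ge2,
\end{equation}
where the norm is taken from $L^p(\mathbb B^2(0,3))$ to $L^q(d\nu)$. Clearly $\|\mathcal A_\lambda\|_{\infty\to\infty}\lesssim1$. The Bessel function asymptotics
$\widehat\sigma(\xi)=\sum_\pm c_\pm e^{\pm i|\xi|}|\xi|^{-1/2}+O(|\xi|^{-3/2})$
give, for real $f$,
\begin{equation}\label{bessel}
|\mathcal A_\lambda f(x,t)|\lesssim|Uf_\lambda(x,t)|+\lambda^{-\frac12}\|f\|_2,\qquad t\in I .
\end{equation}
Indeed, the two main terms are complex conjugates, and the error is estimated by the Cauchy--Schwarz inequality.

\subsection{Proof of Theorem \ref{thm:main}}
We consider two cases.

\subsubsection*{The case $1<\alpha<2$}
The hypotheses give $p>p_0$, since $p>4-\alpha>2$. There is $\vartheta\in(0,1)$ such that $(p_1,q_1)=(\vartheta p,\vartheta q)$ satisfies the assumptions of Proposition \ref{prop:level}. If $p\le2+2/\alpha$, take $\vartheta$ close to $1$. Otherwise take $p_1=2+2/\alpha$, which exceeds both $p_0$ and $3$. By Proposition \ref{prop:level}, \eqref{bessel}, and $p_1>2$,
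\[
\|\mathcal A_\lambda\chi_E\|_{L^{q_1,\infty}(d\nu)}\lesssim\lambda^{-c}|E|^{\frac1{p_1}},\qquad E\subset\mathbb B^2(0,3),
\]
for some $c>0$. As $p\le q$, real interpolation with the $L^\infty$ bound gives $\|\mathcal A_\lambda\|_{p\to q}\lesssim\lambda^{-c\vartheta}$.

\subsubsection*{The case $2\le\alpha\le3$}
The kernel of $\mathcal A_\lambda$ is $O(\lambda(1+\lambda||x-y|-t|)^{-10})$. For fixed $y$, covering by balls of radius $r$ shows that $\nu(\{||x-y|-t|\le r\})\lesssim r^{\alpha-2}$. Therefore
\[
\|\mathcal A_\lambda\|_{1\to\infty}\lesssim\lambda,\qquad\|\mathcal A_\lambda\|_{1\to1}\lesssim\lambda^{3-\alpha}.
\]
By \eqref{bessel} and Lemma \ref{lem:L4} with $\theta=1$,
\[
\|\mathcal A_\lambda\|_{2\to2}\lesssim\lambda^{\frac{2-\alpha}2+\epsilon},\qquad\|\mathcal A_\lambda\|_{4\to4}\lesssim\lambda^{\frac{1-\alpha}4+\epsilon}.
\]
The segments from $(1,0)$ to $(\frac14,\frac14)$ and to $(\frac12,\frac12)$ divide $\{0\le\frac1q\le\frac1p\le1\}$ into three triangles. On these, starting with the one at the origin, the Riesz--Thorin theorem gives $\|\mathcal A_\lambda\|_{p\to q}\lesssim\lambda^{\omega+\epsilon}$ with $\omega$ equal to
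\[
\frac1p-\frac\alpha q,\qquad\frac12\Big(\frac3p-1-\frac{2\alpha-3}q\Big),\qquad\frac2p-1-\frac{\alpha-2}q .
\]
All three are negative on $\mathcal P_2(\alpha)$; for $\alpha=2$ the last is negative because $p>2$. This proves \eqref{goal}. \qed

\begin{proof}[Proof of Corollary \ref{cor:max}]
Choose a Borel function $\mathbf t:\R^2\to I$ with $|\mathcal Af(x,\mathbf t(x))|\ge\frac12\sup_{t\in I}|\mathcal Af(x,t)|$. The image $\nu$ of $\mu$ under $x\mapsto(x,\mathbf t(x))$ satisfies $\langle\nu\rangle_\alpha\le\langle\mu\rangle_\alpha$, and Theorem \ref{thm:main} applies to it.
\end{proof}

\end{document}
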